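\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\tH}{\widetilde{\mathrm{H}}}
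\newcommand{\Ku}{\mathrm{Ku}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\qa}{\langle\tfrac23\rangle}
\newcommand{\qb}{\langle\tfrac43\rangle}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Or}{O}

\begin{document}

\title[The 1120 Fourier--Mukai partners]{The 1120 Fourier--Mukai partners of a cubic fourfold with a symplectic involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ohning, von Bothmer and Marquand showed that a very general cubic fourfold with a symplectic involution has exactly 1120 nontrivial Fourier--Mukai partners, and is birational to all of them. We give a short proof that uses no computer calculation and no Gushel--Mukai geometry. The partners are matched directly with the $A_2$ sublattices of $E_8$, and the birational maps come from Witt cancellation in a quadratic space of dimension six.
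\end{abstract}

\maketitle

\section{Introduction}\label{s:Intro}
Let $X\subset\bP^5$ be a smooth cubic fourfold over $\bC$, with Kuznetsov component
$$\Ku(X)=\langle\calO_X,\calO_X(1),\calO_X(2)\rangle^\perp\subset D^b(X).$$
A smooth cubic fourfold $Y$ with $\Ku(Y)\simeq\Ku(X)$ is a \textbf{Fourier--Mukai partner} of $X$. Partners are counted up to isomorphism, and $Y$ is \textbf{nontrivial} if $Y\not\cong X$. Much of the interest in them comes from a prediction of Huybrechts:

\begin{conjecture}\cite[Chapter 7, Conjecture 3.21]{Huy23}
A cubic fourfold is birational to each of its Fourier--Mukai partners.
\end{conjecture}

Birational pairs of partners have been found among cubics containing a Veronese surface \cite{FL23}, cubics containing a non-syzygetic pair of cubic scrolls \cite{BFM24,BBM25a}, and cubics of discriminant $44$ \cite{BM26}. B\"ohning, von Bothmer and Marquand found a family with many partners. Write $A(Y)_{prim}$ for the lattice of primitive integral $(2,2)$-classes on $Y$, and call an involution of $Y$ \emph{Eckardt} if it fixes a hyperplane of $\bP^5$ pointwise. We give a new proof of their result:

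\begin{theorem}\cite[Theorems 5.1 and 5.9, Proposition 5.10]{BBM25b}\label{t:main}
Let $X$ be a very general cubic fourfold with a symplectic involution. The number of nontrivial Fourier--Mukai partners of $X$ is $1120$. Every such partner $Y$ satisfies $A(Y)_{prim}\cong E_6(2)\oplus A_2(2)$, has an Eckardt involution, and is birational to $X$.
\end{theorem}

The hypothesis that $X$ is very general is the standing Assumption 1 of \cite{BBM25b}. The proof given there has three parts, and we replace each of them.

First, the Hodge structures of the partners are counted in \cite{BBM25b} by an algorithm, whose input is a computer enumeration of a genus and computed orders of several finite groups. We also use overlattices, as do \cite{HLOY04,FL23}, but obtain a direct bijection with the $A_2$ sublattices of $E_8$. That these sublattices index the partners was observed in \cite{BBM25b} by way of cubic scrolls. (The later closed formula of \cite{MM25} requires the transcendental lattice to have discriminant prime to $3$, which fails here.)

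Second, the partners are realised in \cite{BBM25b} as \emph{Gale duals} of $X$, a construction introduced in \cite{BBM25a}. Under genericity assumptions, Gale dual cubics are birational, and so are their Fano varieties of lines \cite{BFMQ24,BFM24,BBM25a}. The known proofs go through Gushel--Mukai fourfolds and EPW sextics. We keep the construction and prove both facts from one lemma on block triangular matrices: the two cubics carry families of conics which are cut out of a fixed quadric by mutually orthogonal planes. The parameter space of our conics is the ambient space of the EPW sextic of \cite{BBM25a}. The idea of comparing two conic bundles over $\bP^3$ is taken from the work of Debarre and Kuznetsov on Gushel--Mukai varieties \cite[Section 4]{DK18}.

Third, the $1120$ Gale duals are constructed and distinguished in \cite{BBM25b} by a ten hour machine computation. We construct one, and obtain the others by symmetry.

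Besides standard lattice theory and Hodge theory, we use the known lattices of $X$ and the published results that turn a Hodge isometry into an equivalence of twisted K3 categories. These inputs are stated in Section \ref{s:Prelim}.

\subsection*{Outline} Section \ref{s:Prelim} fixes notation and lists the results we quote. The partners are counted in Section \ref{s:Count}. Section \ref{s:Gale} treats Gale duality, and Section \ref{s:Inv} completes the proof of Theorem \ref{t:main}. Appendix \ref{s:Order3}, which is not needed for the proof, concerns the other example of \cite{BBM25b}, with an automorphism of order $3$. We show that it has more partners than the $623$ stated there.

\section{Preliminaries}\label{s:Prelim}
We collect what we need about lattices in Section \ref{ss:Lattices}, about periods in Section \ref{ss:Cubics}, and about Kuznetsov components in Section \ref{ss:FM}.

\subsection{Lattice theory}\label{ss:Lattices}
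Root lattices are positive definite, $U$ is the hyperbolic plane, and $L(n)$ is $L$ with its form multiplied by $n$. The discriminant group $D(L)=L^*/L$ of an even lattice carries a quadratic form with values in $\bQ/2\bZ$, and $D(L)_p$ is its $p$-part. We write $\qa$ and $\qb$ for $\bZ/3$ with a generator of the indicated square. These forms are negatives of each other, and $D(A_2)=\qa$, $D(E_6)=\qb$.

We use Nikulin's gluing theory \cite[\S\S1.4--1.5]{Nik80}. The even overlattices $L$ of $K\oplus T$ in which $K$ and $T$ are primitive correspond to the graphs $H$ of anti-isometries between a subgroup of $D(K)$ and a subgroup of $D(T)$, and $D(L)=H^\perp/H$. If $D(L)_p=0$, then $H_p$ identifies all of $D(K)_p$ with all of $D(T)_p$. If $H_p$ surjects onto $D(T)_p$, then
\begin{equation}\label{e:glue}
D(K)_p\cong D(T)_p(-1)\oplus D(L)_p.
\end{equation}

Put $E=E_8$, and let $\calA$ be the set of sublattices of $E$ isometric to $A_2$. The following facts are classical; see \cite[Chapter 4, \S8]{CS99} and \cite[Chapter VI, \S4, Exercise 1]{Bou68}.
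\begin{enumerate}
\item[(E1)] $E$ is the only positive definite even unimodular lattice of rank $8$.
\item[(E2)] The map $\Or(E)\to\Or(E/2E)$ is surjective, where $E/2E$ has the quadratic form $x^2/2 \bmod 2$. Two roots that are congruent modulo $2E$ agree up to sign.
\item[(E3)] $\Or(E)$ is transitive on $\calA$, and $\Delta^\perp\cong E_6$ for $\Delta\in\calA$. Each of the $240$ roots has product $-1$ with $56$ roots, so $|\calA|=240\cdot56/12=1120$.
\end{enumerate}

\subsection{Cubic fourfolds}\label{ss:Cubics}
Let $\calM$ be the moduli space of smooth cubic fourfolds. For $X\in\calM$, the lattice $H^4(X,\bZ)_{prim}$ is isometric to $\Lambda=U^2\oplus E^2\oplus A_2$. This is the only even lattice of signature $(20,2)$ with discriminant form $\qa$ \cite[Corollary 1.13.3]{Nik80}. The transcendental lattice $T(X)$ is the orthogonal complement of $A(X)_{prim}$ in it. For a lattice $L$ of signature $(n,2)$, put
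$$\Omega(L)=\{\omega\in\bP(L\otimes\bC)\mid \omega^2=0,\ \omega\cdot\bar\omega<0\}.$$

\begin{theorem}\cite{Voi86,Loo09,Laz10,Zhe21}\label{t:Torelli}
The period map $\calM\to\Omega(\Lambda)/\Or(\Lambda)$ is an open embedding. It misses exactly those $\omega$ that are orthogonal to some $v\in\Lambda$ with $v^2=2$, or with $v^2=6$ and $v/3\in\Lambda^*$. A Hodge isometry of $H^4(X,\bZ)_{prim}$ that is trivial on the discriminant group comes from a unique automorphism of $X$.
\end{theorem}

An automorphism is symplectic if it acts trivially on $H^{3,1}(X)$.

\begin{theorem}[\cite{LZ22}, {\cite[Theorem 1.1, Proposition 2.12]{Mar23}}]\label{t:family}
The cubics with a symplectic involution form an irreducible subvariety $\calS\subset\calM$ of dimension $12$. Its general member has an equation
\begin{equation}\label{e:X}
u^tGu=g(x_0,x_1,x_2,x_3),\qquad G=\begin{pmatrix}x_0&x_1\\x_1&x_2\end{pmatrix},\quad u=\begin{pmatrix}x_4\\x_5\end{pmatrix},
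\end{equation}
with $g$ a general cubic form. A very general $X\in\calS$ has $A(X)_{prim}\cong E(2)$ and
$$T(X)\cong T:=E(2)\oplus U^2\oplus A_2.$$
\end{theorem}

The Fano variety of lines $F(X)$ is a hyperk\"ahler fourfold, whose transcendental lattice is Hodge isometric to $T(X)$ up to sign and Tate twist \cite{BD85}. In particular $F(X)$ is irreducible and not uniruled. Birational hyperk\"ahler manifolds have Hodge isometric second cohomology \cite[Lemma 2.6]{Huy99}. Hence
\begin{equation}\label{e:Fano}
F(X)\text{ and }F(Y)\text{ birational}\quad\Longrightarrow\quad T(X)\text{ and }T(Y)\text{ Hodge isometric.}
\end{equation}

\subsection{Fourier--Mukai partners}\label{ss:FM}
The Addington--Thomas lattice $\tH(X)$ is an even unimodular lattice of signature $(20,4)$, with a Hodge structure whose transcendental part is $T(X)$ \cite{AT14}. We quote three results about it.
\begin{enumerate}
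\item[(K1)] An equivalence $\Ku(X)\simeq\Ku(Y)$ is of Fourier--Mukai type \cite{LPZ23}, and so induces a Hodge isometry $\tH(X)\cong\tH(Y)$ \cite[Proposition 3.4]{Huy17}.
\item[(K2)] If $\tH(X)$ contains a nonzero Hodge class of square zero, then $\Ku(X)$ is the derived category of a twisted K3 surface \cite[Proposition 33.1]{BLMNPS}.
\item[(K3)] If $\Ku(X)$ and $\Ku(Y)$ are both of this kind and $\tH(X)$, $\tH(Y)$ are Hodge isometric, then $\Ku(X)\simeq\Ku(Y)$. This is the twisted derived Torelli theorem \cite{HS06}, with orientations adjusted by \cite[Lemma 2.3]{Huy17}; see \cite[Chapter 7, Theorem 3.17]{Huy23}.
\end{enumerate}
The recent preprint \cite{GZ26} removes the hypothesis on twisted K3 surfaces, but we do not need this. We only need the following standard consequence of (K1)--(K3).

\begin{proposition}\label{p:FM}
Suppose that $D(T(X))$ is generated by $n$ elements and that $24-\rank T(X)\geq\max(5,n+2)$. Then $Y\in\calM$ is a Fourier--Mukai partner of $X$ if and only if $T(Y)$ and $T(X)$ are Hodge isometric.
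\end{proposition}

\begin{proof}
Necessity follows from (K1). Conversely, the complement of $T(X)$ in $\tH(X)$ is indefinite of rank at least $n+2$. Under this condition the primitive embedding of $T(X)$ is unique up to isometries of $\tH(X)$ \cite[Theorem 1.14.4]{Nik80}. So a Hodge isometry $T(X)\cong T(Y)$ extends to $\tH(X)\cong\tH(Y)$. An indefinite lattice of rank at least $5$ represents zero, so (K2) and (K3) apply.
\end{proof}

The hypothesis holds when $T(X)\cong T$, since $T$ has rank $14$ and we may take $n=8$.

\section{The count}\label{s:Count}
We first classify the ways of enlarging $T$ to a copy of $\Lambda$, and then add Hodge structures.

\begin{definition}
An \textbf{extension} of $T$ is a lattice $L\cong\Lambda$ containing $T$ primitively. An isomorphism of extensions is an isometry that is the identity on $T$.
\end{definition}

We have $D(T)_3=\qa$ and $D(T)_2=\frac12E(2)/E(2)=E/2E$. The form on $D(T)_2$ is the one in (E2). It takes values in $\bZ/2\bZ$, so it equals its negative.

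Let $L_0$ be obtained by gluing $E(2)$ to $T$ along the identity of $E/2E$. For $\Delta\in\calA$, put $R_\Delta=\Delta\oplus\Delta^\perp$, a sublattice of index $3$ in $E$. Then
$$D(R_\Delta(2))_2=R_\Delta/2R_\Delta=E/2E,\qquad D(R_\Delta(2))_3=\qb\oplus\qa .$$
Let $L_\Delta$ be obtained by gluing $R_\Delta(2)$ to $T$ along the identity of $E/2E$ and along an anti-isometric embedding $D(T)_3\to D(R_\Delta(2))_3$. There are exactly two such embeddings. They are exchanged by $-\id_{R_\Delta}$, which is trivial modulo $2$, so the choice does not affect $L_\Delta$ up to isomorphism. All these lattices have signature $(20,2)$ and discriminant form $\qa$, so they are extensions of $T$.

\begin{lemma}\label{l:index3}
If $R\subset E$ has index $3$ and $3D(R)=0$, then $R=R_\Delta$ for a unique $\Delta\in\calA$.
\end{lemma}

\begin{proof}
We have $R=\{x\in E\mid x\cdot v\in3\bZ\}$ for a unique line $\langle v\rangle\subset E/3E$. Since $v/3\in R^*$, the hypothesis gives $v\in R$, so this line is isotropic. The quadratic space $E/3E$ has dimension $8$ and determinant $1$. It is therefore hyperbolic, and has $(3^4-1)(3^3+1)/2=1120$ isotropic lines. So there are at most $1120$ possibilities for $R$. The $1120$ lattices $R_\Delta$ are among them. They are distinct, because $\Delta$ is spanned by the $A_2$ component of the root system of $R_\Delta$.
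\end{proof}

\begin{proposition}\label{p:extensions}
Every extension of $T$ is isomorphic to exactly one of $L_0$ and the $L_\Delta$, $\Delta\in\calA$.
\end{proposition}

\begin{proof}
Let $L$ be an extension, $K=T^\perp$, and $H$ the gluing group. The lattice $K$ is positive definite of rank $8$. We have $D(K)_p=0$ for $p>3$, and $H_2$ identifies $D(K)_2$ with $E/2E$. Comparing orders gives $D(K)_2=\frac12K/K$. The form on this group is integer valued, so all squares in $K$ are divisible by $4$. Thus $K=R(2)$ for an even lattice $R$ of determinant $|D(K)_3|$.

If $H_3=0$, then $D(K)_3\oplus D(T)_3=D(L)$ has order $3$. So $R$ is unimodular, and $R\cong E$. If $H_3\ne0$, then $D(K)_3\cong\qb\oplus\qa$ by \eqref{e:glue}. Hence $D(R)\cong(\bZ/3)^2$ contains a nonzero isotropic element, and by (E1) the corresponding overlattice of $R$ is $E$.

In both cases we have embedded $R$ in $E$ with odd index, so $H_2$ is the graph of an isometry of $R/2R=E/2E$. By (E2), we can compose the embedding with an element of $\Or(E)$ to make this isometry the identity. Then $L\cong L_0$ in the first case. In the second case $R=R_\Delta$ by Lemma \ref{l:index3}, and $L\cong L_\Delta$.

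The determinant of $T^\perp$ distinguishes $L_0$ from the $L_\Delta$. An isomorphism $L_\Delta\to L_{\Delta'}$ restricts to an isometry $R_\Delta\to R_{\Delta'}$, which must carry $\Delta$ to $\Delta'$. It respects the gluing, so it induces the identity of $E/2E$. Every root of $\Delta$ is therefore congruent modulo $2E$ to a root of $\Delta'$, and $\Delta=\Delta'$ by (E2).
\end{proof}

The two components of $\Omega(T)$ are exchanged by changing the sign of one summand $U$. Choose one, and remove the points orthogonal to a vector of square $2$ or $6$ in $L_0$ or in some $L_\Delta$. No such vector lies in $T^\perp$, so we have removed a locally finite union of hyperplane sections. What remains is a connected complex manifold $\calD$ of dimension $12$.

A point $\omega\in\calD$ puts Hodge structures on $L_0$ and $L_\Delta$. By Theorem \ref{t:Torelli} these belong to cubics
$$X_\omega\in\calM,\qquad Y_{\Delta,\omega}\in\calM,$$
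which depend holomorphically on $\omega$. The isometry $(-\id_{E(2)},\id_T)$ of $L_0$ gives a symplectic involution, so $X_\omega\in\calS$.

Call $\omega$ \textbf{generic} if $\omega^\perp\cap T=0$ and the stabiliser of $\omega$ in $\Or(T)$ is $\pm\id$. This excludes countably many proper linear sections of $\calD$, whose images in $\calS$ are proper Hodge loci. By Theorem \ref{t:family} and Proposition \ref{p:extensions}, a very general member of $\calS$ is $X_\omega$ for a generic $\omega$.

\begin{corollary}\label{c:count}
For generic $\omega$, the nontrivial Fourier--Mukai partners of $X_\omega$ are the $1120$ cubics $Y_{\Delta,\omega}$. They are pairwise non-isomorphic, and $A(Y_{\Delta,\omega})_{prim}\cong E_6(2)\oplus A_2(2)$.
\end{corollary}

\begin{proof}
By Proposition \ref{p:FM}, the partners are the cubics whose primitive cohomology is an extension of $T$ with period $\omega$. Their primitive algebraic lattice is $T^\perp$. A Hodge isometry between two such extensions is $\pm\id$ on $T$, so up to sign it is an isomorphism of extensions. Now apply Theorem \ref{t:Torelli} and Proposition \ref{p:extensions}.
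\end{proof}

\section{Gale dual cubic fourfolds}\label{s:Gale}
Equip the $12$-dimensional space $\bW=\Mat_3(\bC)\oplus\bC^3$ with the cubic form and the nondegenerate symmetric pairing
$$P(M,l)=\det M-l_1l_2l_3,\qquad \langle(M,l),(M',l')\rangle=\tr(MM')-\sum_{i=1}^3l_il_i'.$$
For a subspace $V\subset\bW$ of dimension $6$, let $X_V\subset\bP(V)$ be the zero locus of $P$. The \textbf{Gale dual} of $X_V$ is $X_{V^\perp}$. Up to signs and a transposition, this is \cite[Definition 4.1]{BBM25a}. The goal of this section is the following:

\begin{theorem}\label{t:Gale}
Suppose that $X=X_V$ is a smooth cubic fourfold containing no plane, and let $Y=X_{V^\perp}$. Then:
\begin{enumerate}
\item $Y$ is a smooth cubic fourfold;
\item $X$ and $Y$ are birational;
\item $F(X)$ and $F(Y)$ are birational.
\end{enumerate}
\end{theorem}

We keep these hypotheses throughout the section. For $\alpha,\beta\in\mathrm{SL}_3$ we may change coordinates by
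\begin{equation}\label{e:action}
M\mapsto\alpha M\beta^{-1}\ \text{ on }V,\qquad M'\mapsto\beta M'\alpha^{-1}\ \text{ on }V^\perp,
\end{equation}
since this preserves $P$ and the pairing.

\subsection{Smoothness}
For $x=(M,l)$, put $x^\#=(\adj M,\,l_2l_3,\,l_1l_3,\,l_1l_2)$, where $\adj$ is the adjugate. Then
\begin{equation}\label{e:sharp}
dP_x=\langle x^\#,\,\cdot\,\rangle,\qquad\text{and}\qquad (x^\#)^\#=(\det M)\,x\quad\text{if }P(x)=0.
\end{equation}

\begin{lemma}\label{l:sharp}
If $x\neq0$ lies in $V$ or in $V^\perp$, then $x^\#\ne0$.
\end{lemma}

\begin{proof}
Suppose that $x^\#=0$. If $x\in V$, then $x$ is a singular point of $X$, which is excluded. Let $x\in V^\perp$. Its matrix has rank at most $1$, and at most one of its other three coordinates is nonzero. After applying \eqref{e:action} and renumbering the $l_i$, we have $x=(\mathrm{diag}(a,0,0),b,0,0)$. Thus $aM_{11}=bl_1$ on $V$. The equations $M_{11}=M_{12}=M_{13}=l_1=0$ then define a linear subspace of $\bP(V)$ of dimension at least $2$. It lies in $X$, a contradiction.
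\end{proof}

Each of the twelve coordinates of $\bW$ has the form $\langle x,\,\cdot\,\rangle$ with $x^\#=0$. So none of them vanishes identically on $V$ or on $V^\perp$.

\begin{proof}[Proof of Theorem \ref{t:Gale}(a)]
Let $y\ne0$ be a critical point of $P|_{V^\perp}$. Then $P(y)=0$ and $x=y^\#$ lies in $V$. By Lemma \ref{l:sharp} we have $x\neq0$, and by \eqref{e:sharp} we have $x^\#\in V^\perp$. So $x$ is a singular point of $X$, a contradiction.
\end{proof}

\subsection{Two families of conics}
Let $B\subset\bP(\bC^3\oplus\bC^3)$ be the open set of points $p=[e:f]$ with $e\ne0$ and $f\neq0$. For such a point, with coordinates in any field $k\supset\bC$, define subschemes over $k$ by
\begin{equation}\label{e:conics}
\begin{aligned}
C_p&=\{Me=l_1f,\ \ \adj(M)f=l_2l_3e\}\subset\bP(V),\\
C'_p&=\{M'f=l'_1e,\ \ \adj(M')e=l'_2l'_3f\}\subset\bP(V^\perp).
\end{aligned}
\end{equation}
Let $Q=\Mat_2(k)\oplus k^2$, with the hyperbolic quadratic form $q(N,a,b)=\det N-ab$.

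\begin{lemma}\label{l:conics}
The schemes $C_p$ and $C_p'$ are plane conics, possibly singular, in $X$ and $Y$ respectively. There are a $3$-dimensional subspace $W_p\subset Q$ and linear identifications
$$C_p=\{q=0\}\cap\bP(W_p),\qquad C_p'=\{q=0\}\cap\bP(W_p^\perp).$$
Zariski locally on $B$, these can be chosen to depend algebraically on $p$.
\end{lemma}

\begin{proof}
The absence of planes and Lemma \ref{l:sharp} persist over $k$, since each says that a certain variety over $\bC$ is empty. The substitution \eqref{e:action} replaces $(e,f)$ by $(\beta e,\alpha f)$. So we may assume that $e=f=(1,0,0)^t$, and locally on $B$ we can take $\alpha,\beta$ to be regular functions of $p$.

The linear equations in \eqref{e:conics} define subspaces $V_p\subset V\otimes k$ and $V'_p\subset V^\perp\otimes k$, each of dimension at least $3$. Their elements $x=(M,l)$ and $x'=(M',l')$ are those with
$$M=\begin{pmatrix}l_1&*\\0&N\end{pmatrix},\qquad M'=\begin{pmatrix}l'_1&*\\0&N'\end{pmatrix},\qquad N,N'\in\Mat_2(k).$$
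Map both subspaces linearly to $Q$ by $\bar x=(N,l_2,l_3)$ and $\bar x'=(\adj N',l_3',l_2')$. If $\bar x=0$ then $x^\#=0$, and similarly for $x'$. So both maps are injective by Lemma \ref{l:sharp}. Moreover,
$$q(\bar x+\bar x')-q(\bar x)-q(\bar x')=\tr(NN')-l_2l_2'-l_3l_3'=\langle x,x'\rangle=0.$$
The two images are therefore orthogonal subspaces of dimension at least $3$ in a nondegenerate space of dimension $6$. Hence they are $W_p$ and $W_p^\perp$ for some $W_p$ of dimension $3$.

The quadratic equations in \eqref{e:conics} reduce to $q(\bar x)=0$ and $q(\bar x')=0$. Since $P(x)=l_1q(\bar x)$ and $P(x')=l_1'q(\bar x')$, we get $C_p\subset X$ and $C_p'\subset Y$. The form $q$ is nonzero on $W_p$, as $X$ contains no plane. It is nonzero on $W_p^\perp$ as well, since otherwise $W_p^\perp=W_p$.
\end{proof}

\begin{corollary}\label{c:Witt}
The conics $C_p$ and $C_p'$ are isomorphic over $k$.
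\end{corollary}

\begin{proof}
Write $W=W_p$. The subspace $Z=W\cap W^\perp$ is the radical of both $W$ and $W^\perp$. As $Q$ is hyperbolic, so is the orthogonal sum $Z^\perp/Z=W/Z\oplus W^\perp/Z$. The space $W/Z\oplus(W/Z)(-1)$ is hyperbolic of the same dimension. Witt cancellation gives $W^\perp/Z\cong(W/Z)(-1)$, and hence $W^\perp\cong W(-1)$.
\end{proof}

\subsection{The birational maps}

\begin{proof}[Proof of Theorem \ref{t:Gale}(b)]
Let $B_0=B\cap\{e_3=f_3=0\}$, an open subset of $\bP^3$, and let $\xi$ be its generic point. Let $X^\circ\subset X$ be the dense open set where $M_{31}l_1l_2l_3\ne0$. On it $M$ is invertible, and the second equation of $C_p$ follows from the first by applying $\adj M$. So each $x\in X^\circ$ lies on $C_p$ for exactly one $p\in B_0$, namely
$$\pi(x)=[l_1e:Me],\qquad e=(M_{32},-M_{31},0)^t.$$
The fibres of $\pi\colon X^\circ\to B_0$ are the sets $C_p\cap X^\circ$. They have dimension at most $1$, so $\pi$ is dominant, and $\bC(X)$ is the function field of an irreducible component of $C_\xi$. Exchanging the roles of $e$ and $f$, we see that $\bC(Y)$ is the function field of an irreducible component of $C'_\xi$. By Corollary \ref{c:Witt}, $C_\xi\cong C'_\xi$ over $\bC(B_0)$. All irreducible components of a conic are isomorphic, so $\bC(X)\cong\bC(Y)$.
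\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Gale}(c)]
We first show that a general line $\ell\subset X$ lies in $C_p$ for exactly one $p\in B$. Like every hyperplane section of a smooth cubic, $X\cap\{l_1=0\}$ has finitely many singular points. Its equation is $\det M=0$, so $M$ has rank $2$ at its smooth points. A general line $\ell$ avoids the singular points, and $l_1l_2l_3$ does not vanish identically on it. It is thus spanned by a point with $l_1=0$ and matrix $M_0$ of rank $2$, and a point with $l_1=1$ and invertible matrix $M_1$. The condition $\ell\subset C_p$ reads $M_0e=0$, $f=M_1e$. It has a unique solution $p(\ell)\in B$, which depends algebraically on $\ell$.

Choose a dense open set $F^\circ\subset F(X)$ of such lines, and an open set $B^\circ\subset B$ containing $p(F^\circ)$, such that the identifications of Lemma \ref{l:conics} are algebraic over $B^\circ$. Fix one of the two families of maximal isotropic subspaces of $Q$. For $p\in B^\circ$, a line in $C_p$ is an isotropic plane $I\subset W_p$. It lies in a unique member $J$ of the family, and $J\cap W_p=I$ because $W_p$ is not isotropic. Then
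$$J\cap W_p^\perp=(J+W_p)^\perp$$
is an isotropic plane in $W_p^\perp$, that is, a line in $C_p'$. The same rule applies in the other direction. It gives a bijection between the lines in $C_p$ and the lines in $C'_p$, algebraic in $p$ and in the line. Taking $p=p(\ell)$, we obtain a morphism $\Psi\colon F^\circ\to F(Y)$.

Fix $\ell'$ in the image of $\Psi$. The equations \eqref{e:conics} are linear in $(e,f)$, so $\Pi=\{p\in B^\circ\mid \ell'\subset C'_p\}$ is open in a linear subspace of $\bP^5$. Let $\lambda\colon\Pi\to F(X)$ send $p$ to the line in $C_p$ that corresponds to $\ell'$. It restricts to an isomorphism of varieties $\lambda^{-1}(F^\circ)\to\Psi^{-1}(\ell')$, with inverse $\ell\mapsto p(\ell)$. So every nonempty fibre of $\Psi$ is an open subset of a projective space. Since $F(X)$ is not uniruled, the general such fibre is a single point. Both Fano varieties are irreducible of dimension $4$, so $\Psi$ is birational.
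\end{proof}

\section{Cubic fourfolds with symplectic involution}\label{s:Inv}
It remains to show that the partners counted in Section \ref{s:Count} are Gale duals of $X$ with an Eckardt involution. We find one such Gale dual in Section \ref{ss:One}, and pass to all $1120$ in Section \ref{ss:All}.

\subsection{Constructing one Fourier--Mukai partner}\label{ss:One}
Let $G$ and $u$ be as in \eqref{e:X}.

\begin{lemma}\label{l:equation}
A general cubic form in $x_0,\dots,x_3$ can be written as
$$g=b^tGb+l_1l_2l_3-c\det G,$$
where $b=(b_1,b_2)^t$ and $b_1,b_2,c,l_1,l_2,l_3$ are linear forms in $x_0,\dots,x_3$.
\end{lemma}

\begin{proof}
Give $S=\bC[s,t,z]$ the weights $1,1,2$. The substitution $(x_0,\dots,x_3)=(s^2,st,t^2,z)$ identifies linear forms with $S_2$, and cubic forms modulo $\det G$ with $S_6$. It turns $b^tGb$ into $m^2$, where $m=sb_1+tb_2$ is an arbitrary element of $S_3$. So we must show that
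$$S_3\times (S_2)^3\to S_6,\qquad(m,l_1,l_2,l_3)\mapsto m^2+l_1l_2l_3$$
is dominant. The image of its differential is the degree $6$ part of the ideal $(m,l_1l_2,l_1l_3,l_2l_3)$. Take
$$m=s^3+2t^3,\qquad l_1=z,\qquad l_2=z-s^2,\qquad l_3=z-t^2.$$
Modulo the products $l_il_j$ with $i\neq j$, we have $z^2\equiv zs^2\equiv zt^2\equiv s^2t^2$. Hence each monomial of degree $6$ divisible by $z$ or by $s^2t^2$ is congruent to $z^3$ or to $stz^2$. All these monomials lie in the ideal, because $szm\equiv z^3+2stz^2$ and $tzm\equiv 2z^3+stz^2$. The remaining monomials $s^6,s^5t,st^5,t^6$ are then obtained from $s^3m,s^2tm,st^2m,t^3m$. So the differential is surjective at this point.
\end{proof}

Transposition of matrices is an involution of $\bW$ that preserves $P$ and the pairing. Its $(-1)$-eigenspace has dimension $3$. Consider the $6$-dimensional subspaces $V\subset\bW$ that are stable under transposition, have a $2$-dimensional $(-1)$-eigenspace, and define a smooth cubic fourfold containing no plane. They form an algebraic variety, so the pairs $(X_V,X_{V^\perp})$ form a constructible subset
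$$\calG\subset\calM\times\calM.$$

\begin{proposition}\label{p:one}
\leavevmode
\begin{enumerate}
\item If $(X,Y)\in\calG$ and $T(X)\cong T$, then $Y$ is a nontrivial Fourier--Mukai partner of $X$, is birational to $X$, and has an Eckardt involution.
\item For every $X$ in a dense Zariski open subset $\calS^\circ\subset\calS$, there is a $Y$ with $(X,Y)\in\calG$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Theorem \ref{t:Gale}, \eqref{e:Fano} and Proposition \ref{p:FM}, the cubic $Y$ is a partner of $X$ and is birational to it. The $(-1)$-eigenspace of $V^\perp$ has dimension $3-2=1$. So transposition is an Eckardt involution of $Y$, and $Y$ has an equation
$$y_0^2\,a(y_1,\dots,y_5)+h(y_1,\dots,y_5)=0.$$
The section $a=0$ is a cone over a cubic surface, and therefore contains a plane. Hence $Y\not\cong X$.

(b) A cubic with $A(X)_{prim}\cong E(2)$ contains no plane, as noted in \cite{Mar23}. Indeed, let $\eta$ be the square of the hyperplane class and $\tau$ the class of a plane, so that $\eta^2=\tau^2=3$ and $\eta\cdot\tau=1$. Then $v=3\tau-\eta$ lies in $E(2)$, has square $24$, and satisfies $v/3\in E(2)^*$. As $D(E(2))$ is a $2$-group, this gives $v/3\in E(2)$, which is absurd. Containing a plane is a closed condition, so a general $X\in\calS$ contains none.

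Write a general $X$ as in \eqref{e:X}, with $g$ as in Lemma \ref{l:equation}, and put
$$M=\begin{pmatrix}\adj G&b+u\\(b-u)^t&c\end{pmatrix}.$$
Then $\det M=c\det G-b^tGb+u^tGu$, so $\det M-l_1l_2l_3=u^tGu-g$. The linear map $(M,l)\colon\bC^6\to\bW$ is injective, because $X$ is not a cone. Its image $V$ satisfies $X_V\cong X$, and transposition acts on it by $u\mapsto-u$.
\end{proof}

\subsection{From one partner to all partners}\label{ss:All}
Let $\sigma\in\Or(E)$ act on $T$ through the summand $E(2)$. Letting it also act on $T^\perp$, we obtain isometries $L_0\to L_0$ and $L_\Delta\to L_{\sigma\Delta}$ that extend this action. Since $\sigma$ fixes $U^2$, it preserves each component of $\Omega(T)$. So it preserves $\calD$, and
\begin{equation}\label{e:symmetry}
X_{\sigma\omega}\cong X_\omega,\qquad Y_{\sigma\Delta,\sigma\omega}\cong Y_{\Delta,\omega}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:main}]
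The map $\omega\mapsto X_\omega$ has Zariski dense image in $\calS$. So the preimage of a proper closed subvariety of $\calS$ is a proper closed analytic subset of $\calD$. Countably many such subsets never cover $\calD$. For $\Delta\in\calA$, put
$$\calD_\Delta=\{\omega\in\calD\mid (X_\omega,Y_{\Delta,\omega})\in\calG\}.$$
This is the preimage of a constructible set under a holomorphic map, hence a finite union of differences of closed analytic subsets. As $\calD$ is a connected manifold, either $\calD_\Delta$ or its complement lies in a proper closed analytic subset.

By Proposition \ref{p:one} and Corollary \ref{c:count}, every generic $\omega$ with $X_\omega\in\calS^\circ$ belongs to some $\calD_\Delta$. So the second alternative holds for at least one $\Delta$. By \eqref{e:symmetry} we have $\sigma\calD_\Delta=\calD_{\sigma\Delta}$, so by (E3) it holds for every $\Delta$.

Let $\calS'$ be the set of $X\in\calS$ for which there are at least $1120$ distinct $Y$ with $(X,Y)\in\calG$. It is constructible by Chevalley's theorem. It contains $X_\omega$ for every generic $\omega\in\bigcap_\Delta\calD_\Delta$, so it is Zariski dense. Therefore $\calS'$ contains a dense open subset of $\calS$.

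Now let $X\in\calS$ be very general. By Corollary \ref{c:count} it has exactly $1120$ nontrivial partners, all with primitive algebraic lattice $E_6(2)\oplus A_2(2)$. Since $X\in\calS'$, Proposition \ref{p:one}(a) provides $1120$ nontrivial partners that are birational to $X$ and have an Eckardt involution. These are all of them.
\end{proof}

\appendix

\section{Symplectic automorphisms of order $3$}\label{s:Order3}
The second example of \cite[Section 6]{BBM25b} is a very general cubic $X$ with an automorphism of type $\phi_3^6$. As recalled there, $T(X)\cong U(3)^2\oplus A_2^3$, and its only Hodge isometries are $\pm\id$. The number of nontrivial partners is stated there to be $623$. We do not reprove this statement, because the number is larger.

\begin{proposition}
Such a cubic has at least $1089\cdot273=297297$ Fourier--Mukai partners.
\end{proposition}

\begin{proof}
Fix a root $r\in A_2$, and put $\rho=(r,\dots,r)\in A_2^6$ and $K=\{x\in A_2^6\mid x\cdot\rho\in3\bZ\}$. The lattice $K$ has no roots. Its dual is $(A_2^*)^6+\bZ\rho/3$, so $3D(K)=0$. The line $A_2^6/K\subset D(K)$ is isotropic, so $D(K)$ is the sum of $D(A_2^6)$ and a hyperbolic plane. Using $\qa^2\cong\qb^2$, we get
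$$D(K)\cong\qa^7\oplus\qb\cong D(T(X))(-1)\oplus\qa.$$
This space is not hyperbolic, so it contains $(3^7+3^3)/2=1107$ lines $\Gamma\cong\qa$. For each $\Gamma$ there are $|\Or(7,\bF_3)|=2\cdot3^9\cdot8\cdot80\cdot728$ anti-isometries $D(T(X))\to\Gamma^\perp$. Each of them glues $K$ and $T(X)$ to a lattice $L\cong\Lambda$.

A vector $v\in K$ has $v/3\in L^*$ if and only if $v/3\in K^*$ and its class lies in $\Gamma$. Suppose that $v^2=6$. Then $v$ is either one of the $36$ vectors of square $6$ in the summands $A_2$, or a sum $r_1+r_2+r_3$ of roots from three summands. In the second case, choose a root $r_4$ in a fourth summand with $r_1+r_4\in K$. Then $v\cdot(r_1+r_4)=2$, so $v/3\notin K^*$. The $36$ vectors of the first kind do satisfy $v/3\in K^*$, and they rule out at most $18$ lines $\Gamma$. For at least $1089$ lines, then, every $L$ is the primitive cohomology of a smooth cubic, by Theorem \ref{t:Torelli}. This cubic is a partner of $X$ by Proposition \ref{p:FM}.

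Two gluings give the same cubic only if they differ by an element of $\Or(K)$. This group permutes the $36$ vectors, which span $3(A_2^*)^6$. So it is the stabiliser in $\Or(A_2^6)$ of $\pm\rho$ modulo $3(A_2^*)^6$, and has order $2\cdot6^6\cdot6!=|\Or(7,\bF_3)|/273$. The bound follows.
\end{proof}

The discrepancy comes from \cite[Lemma 4.5]{BBM25b}. There a gluing is kept only if all the classes $v/3$ are orthogonal to $\Gamma$, whereas it is enough that none of them lies in $\Gamma$. The issue does not arise for involutions, where the primitive algebraic lattices have no vectors of square $6$.

\begin{thebibliography}{BLMNPS21}

\bibitem[AT14]{AT14} N.~Addington and R.~Thomas, \emph{Hodge theory and derived categories of cubic fourfolds}, Duke Math. J. \textbf{163} (2014).

\bibitem[BBM25a]{BBM25a} C.~B\"ohning, H.-C.~Graf von Bothmer and L.~Marquand, \emph{Fourier--Mukai partners of non-syzygetic cubic fourfolds and Gale duality}, arXiv:2505.10627.

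\bibitem[BBM25b]{BBM25b} C.~B\"ohning, H.-C.~Graf von Bothmer and L.~Marquand, \emph{Counting Fourier--Mukai partners of cubic fourfolds}, arXiv:2509.22491.

\bibitem[BD85]{BD85} A.~Beauville and R.~Donagi, \emph{La vari\'et\'e des droites d'une hypersurface cubique de dimension 4}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{301} (1985).

\bibitem[BFM24]{BFM24} C.~Brooke, S.~Frei and L.~Marquand, \emph{Cubic fourfolds with birational Fano varieties of lines}, arXiv:2410.22259.

\bibitem[BFMQ24]{BFMQ24} C.~Brooke, S.~Frei, L.~Marquand and X.~Qin, \emph{Birational geometry of Fano varieties of lines on cubic fourfolds containing pairs of cubic scrolls}, arXiv:2407.18904.

\bibitem[BLMNPS21]{BLMNPS} A.~Bayer, M.~Lahoz, E.~Macr\`i, H.~Nuer, A.~Perry and P.~Stellari, \emph{Stability conditions in families}, Publ. Math. IH\'ES \textbf{133} (2021).

\bibitem[BM26]{BM26} C.~Brooke and L.~Marquand, \emph{Birational cubic fourfolds via an Enriques Cremona transformation}, arXiv:2609.10353.

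\bibitem[Bou68]{Bou68} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, 1968.

\bibitem[CS99]{CS99} J.~H.~Conway and N.~J.~A.~Sloane, \emph{Sphere packings, lattices and groups}, third edition, Springer, 1999.

\bibitem[DK18]{DK18} O.~Debarre and A.~Kuznetsov, \emph{Gushel--Mukai varieties: classification and birationalities}, Algebr. Geom. \textbf{5} (2018).

\bibitem[FL23]{FL23} Y.-W.~Fan and K.-W.~Lai, \emph{New rational cubic fourfolds arising from Cremona transformations}, Algebr. Geom. \textbf{10} (2023).

\bibitem[GZ26]{GZ26} H.~Guo and R.~Zhang, \emph{Derived Torelli for Kuznetsov components of cubic fourfolds}, arXiv:2611.01716.

\bibitem[HLOY04]{HLOY04} S.~Hosono, B.~H.~Lian, K.~Oguiso and S.-T.~Yau, \emph{Fourier--Mukai number of a K3 surface}, CRM Proc. Lecture Notes \textbf{38} (2004).

\bibitem[HS06]{HS06} D.~Huybrechts and P.~Stellari, \emph{Proof of C\u{a}ld\u{a}raru's conjecture}, Adv. Stud. Pure Math. \textbf{45} (2006).

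\bibitem[Huy99]{Huy99} D.~Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent. Math. \textbf{135} (1999).

\bibitem[Huy17]{Huy17} D.~Huybrechts, \emph{The K3 category of a cubic fourfold}, Compos. Math. \textbf{153} (2017).

\bibitem[Huy23]{Huy23} D.~Huybrechts, \emph{The geometry of cubic hypersurfaces}, Cambridge University Press, 2023.

\bibitem[Laz10]{Laz10} R.~Laza, \emph{The moduli space of cubic fourfolds via the period map}, Ann. of Math. \textbf{172} (2010).

\bibitem[Loo09]{Loo09} E.~Looijenga, \emph{The period map for cubic fourfolds}, Invent. Math. \textbf{177} (2009).

\bibitem[LPZ23]{LPZ23} C.~Li, L.~Pertusi and X.~Zhao, \emph{Derived categories of hearts on Kuznetsov components}, J. Lond. Math. Soc. \textbf{108} (2023).

\bibitem[LZ22]{LZ22} R.~Laza and Z.~Zheng, \emph{Automorphisms and periods of cubic fourfolds}, Math. Z. \textbf{300} (2022).

\bibitem[Mar23]{Mar23} L.~Marquand, \emph{Cubic fourfolds with an involution}, Trans. Amer. Math. Soc. \textbf{376} (2023).

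\bibitem[MM25]{MM25} R.~Meinsma and R.~Moschetti, \emph{L-equivalence and Fourier--Mukai partners of cubic fourfolds}, arXiv:2512.08651.

\bibitem[Nik80]{Nik80} V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980).

\bibitem[Voi86]{Voi86} C.~Voisin, \emph{Th\'eor\`eme de Torelli pour les cubiques de $\bP^5$}, Invent. Math. \textbf{86} (1986); erratum, \textbf{172} (2008).

\bibitem[Zhe21]{Zhe21} Z.~Zheng, \emph{Orbifold aspects of certain occult period maps}, Nagoya Math. J. \textbf{243} (2021).

\end{thebibliography}
\end{document}
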